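\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fm}{\mathfrak m}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\slice}{\Gr^{\overline{\lambda}}_\mu}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
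\newcommand{\Lie}{\operatorname{Lie}}

\begin{document}

\begin{center}
{\Large\bf A direct proof that Yangians quantize slices\\[2pt] in the affine Grassmannian}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

{\small
\begin{quote}
\noindent{\em Abstract.}
Kamnitzer, Webster, Weekes and Yacobi proved that the Yangian, the shifted Yangians and their truncations quantize, respectively, the congruence subgroup $G_1[[t^{-1}]]$, certain of its orbits in the affine Grassmannian, and schemes supported on transverse slices. We give an elementary proof for every semisimple group by treating the slices first and deducing the other two statements by density. The proof needs neither the quantum duality principle nor the classification of symplectic leaves. The PBW theorems for the Yangian and the shifted Yangians, on which earlier proofs rest, come out as consequences.
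\end{quote}
}

\section{Introduction}

This paper gives a short proof of the main theorem of \cite{KWWY}, which identifies the classical limits of three algebras with three spaces attached to the affine Grassmannian. Earlier proofs start from the structure of the Yangian as a quantum group and work down to its subquotients. We start from generators and relations for the Poisson algebras, and work up from the smallest of the three spaces.

\subsection{Slices in the affine Grassmannian}
Fix a complex semisimple group $G$. Write $\Gr=G((t^{-1}))/G[t]$, and let $G_1=G_1[[t^{-1}]]$ be the kernel of $G[[t^{-1}]]\to G$. For dominant coweights $\la\ge\mu$ put
\[
\Gr^\la=G[t]\,t^\la,\qquad \Gr_\mu=G_1\,t^{w_0\mu},\qquad \slice=\overline{\Gr^\la}\cap\Gr_\mu .
\]
The last of these, with its reduced structure, is the \textbf{slice}. The rational $r$-matrix gives Poisson structures on all three spaces in the diagram $G_1\twoheadrightarrow\Gr_\mu\hookleftarrow\slice$.

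\subsection{Shifted Yangians and their quotients}
The corresponding diagram of algebras is $Y\hookleftarrow Y_\mu\twoheadrightarrow Y^\la_\mu$. Here $Y$ is a form of the Yangian over $\C[\hbar]$, and $Y_\mu$ is the \textbf{shifted Yangian}. The algebra $Y_\mu^\la$ is the image of $Y_\mu$ under the difference operator representation of Gerasimov, Kharchev, Lebedev and Oblezin (GKLO), and it depends on parameters (see Remark \ref{rem:parameters}).

We say that a flat $\C[\hbar]$-algebra $A$ \textbf{quantizes} an affine Poisson scheme if $A/\hbar A$, with the bracket induced by $\hbar^{-1}[\ ,\ ]$, is isomorphic to its Poisson algebra of functions. Extending scalars to $\C[[\hbar]]$, the ground ring of \cite{KWWY}, affects neither flatness nor $A/\hbar A$.

\begin{itheorem}[\cite{KWWY}]\label{th:main}
For every $G$ and all dominant $\la\ge\mu$, the following hold.
\begin{enumerate}
\item $Y$ quantizes $G_1$, compatibly with the gradings and the Hopf structures.
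\item The subalgebra $Y_\mu\subset Y$ quantizes $\Gr_\mu$.
\item $Y^\la_\mu$ quantizes a closed Poisson subscheme of $\Gr_\mu$ whose reduction is $\slice$.
\end{enumerate}
\end{itheorem}

The proof has three steps. First, we show that $\cO(\Gr_\mu)$ is presented as a Poisson algebra by Drinfeld's relations. The relations are read off from the gradients of the Gauss coordinates, and their sufficiency is checked on the cotangent space at one point. With no information about the size of $Y_\mu$, this gives surjections
\[
\cO(\Gr_\mu)\twoheadrightarrow Y_\mu/\hbar Y_\mu\twoheadrightarrow Y^\la_\mu/\hbar Y^\la_\mu .
\]
Second, the same gradients show that the kernel of the composite cuts out a subset of $\slice$, and a Vandermonde determinant shows that this subset has full dimension. This proves (3). Third, the kernel of the first arrow now vanishes on every slice, so it is zero. This proves (1) and (2) together.

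We take for granted the Poisson structures in the statement and the textbook facts on Schubert varieties listed in Section \ref{sec:slices}. The GKLO representation is verified in full. The existence of Drinfeld's coproduct is quoted only in Section \ref{sec:hopf}, for the assertions which mention it.

\subsection{Relation to other work}
The theorem, the algebras, and the formulas for the maps below are due to \cite{KWWY}, building on \cite{BK,GKLO}. There, (1) is deduced from the PBW theorem for the Yangian \cite{L2}, the quantum duality principle \cite{Dr,Ga}, estimates for the coproducts of all the generators, and a Hopf pairing. Part (2) uses a second PBW theorem and a comparison of Hilbert series. Part (3) uses the symplectic leaves of $\Gr$ and the affine Bruhat order. None of these is an input here. Later treatments of (1) and (2) include \cite[Appendix A]{FT} and \cite{FKPRW,LWW}; for the $R$-matrix presentation see \cite{IR}.

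The theory of Coulomb branches gives more than (3), namely that the scheme is reduced \cite[Appendix B]{BFN}, \cite{NW}. We do not reprove this. The conjectural equations for the slices in \cite{KWWY} are also outside our scope; they are correct in type A \cite{KMWY} and fail in type E \cite{BHY}.

Several of our steps have precedents. Proposition \ref{pr:support} follows from the results of Kamnitzer, Muthiah and Weekes \cite{KMW}, and its induction on weights goes back to the case $\mu=0$ in \cite{KWWY}. Poisson presentations of classical limits of Yangians appear in \cite{TT,LWW}. Lemma \ref{le:serre} is a device of Levendorskii \cite{L1}, and Lemma \ref{le:lie} adapts the proof of Serre's theorem. That the GKLO variables are generically coordinates on the slice is known from \cite{BFN}, and the density of the slices is in \cite{KPW}. Weekes proved that the GKLO representations are jointly faithful (see \cite[\S2.4.3]{FPT}), and proving flatness through a large family of representations is a familiar method (see, for example, \cite{BT}). Our contribution is the direct derivation of the Poisson presentation and of (3), which allows (3) to replace the structure theory of the Yangian.

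\section{Poisson structure on slices in the affine Grassmannian}

\subsection{Notation}
Let $\fg=\fn_-\oplus\fh\oplus\fn$ be the Lie algebra of $G$, with corresponding subgroups $N_-,T,N$, and let $\fb=\fh\oplus\fn$. The simple roots are $\al_i$ and the fundamental weights are $\omega_i$, for $i\in I$. Let $(a_{ij})$ be the Cartan matrix and $b_{ij}=(\al_i,\al_j)=d_ia_{ij}$ its symmetrization. We normalize the generators and the invariant form of $\fg$ by
\[
[e_i,f_j]=\delta_{ij}h_i,\qquad (e_i,f_j)=\delta_{ij},\qquad \al_j(h_i)=(h_i,h_j)=b_{ij}.
\]
Put $\mu^*=-w_0\mu$, and define non-negative integers by
\[
\mu_i=\langle\mu^*,\al_i\rangle,\qquad \la_i=\langle\la^*,\al_i\rangle,\qquad \la^*-\mu^*=\sum_i m_i\al_i^\vee .
\]
Thus $\la_i=\mu_i+\sum_j a_{ji}m_j$.

If $\varphi$ is a function on $G$ which is regular near $1$, we define $\varphi^{(r)}\in\cO(G_1)$ by $\varphi(g(u))=\sum_{r\ge0}\varphi^{(r)}(g)u^{-r}$, and write $\varphi(u)$ for this series. Loop rotation grades $\cO(G_1)$, with $\deg\varphi^{(r)}=r$. We identify the cotangent space of $G_1$ at $1$ with $\fg[t]$, letting $\xi\in\fg[t]$ send $y\in\Lie G_1$ to the coefficient of $t^{-1}$ in $-(\xi,y)$.

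\subsection{Slices in the affine Grassmannian}\label{sec:slices}
We use the following standard facts \cite{Ka,Zhu}. The map $G_1\to\Gr$ is an open embedding. The set $G[t,t^{-1}]/G[t]$ is the union of the orbits $\Gr^\kappa$ with $\kappa$ dominant. The closure $\overline{\Gr^\la}=\bigcup_{\kappa\le\la}\Gr^\kappa$ is an irreducible projective variety of dimension $2\langle\la,\rho\rangle$. Finally, $\Gr^\kappa$ meets $\Gr_\mu$ only if $\kappa\ge\mu$.

Let $S\subset G_1$ be the subgroup with Lie algebra $\bigoplus_{\al>0}\bigoplus_{n=1}^{\langle\mu^*,\al\rangle}t^{-n}\fg_\al$. The annihilator of this Lie algebra in $\fg[t]$ is the Lie subalgebra
\[
\fg_\mu=\fb[t]\oplus\bigoplus_{\al>0}t^{\langle\mu^*,\al\rangle}\fg_{-\al}[t].
\]
The next proposition is well known; the argument for (2) is that of \cite{KL}.

\begin{proposition}\label{pr:geometry}\mbox{}
\begin{enumerate}
\item $\cO(\Gr_\mu)=\cO(G_1)^S$ is a positively graded polynomial ring with finitely many generators in each degree. Its cotangent space at $t^{w_0\mu}$ is $\fg_\mu$.
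\item $\slice$ is irreducible of dimension $2\sum_i m_i$.
\item A function on $\Gr_\mu$ which vanishes on $\slice$ for all $\la\ge\mu$ is zero.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\nu=w_0\mu$. The pro-unipotent group $K=t^\nu G_1t^{-\nu}$ acts freely on the open subset $Kt^\nu$ of $\Gr$. Let $K^+$ and $K^-$ be its subgroups with Lie algebras $\Lie K\cap\fg[t]$ and $\Lie K\cap\Lie G_1$. Then
\[
\Lie G_1=\Lie K^-\oplus\Lie S,\qquad \Lie K=\Lie K^+\oplus\Lie K^- .
\]
All these subalgebras are products of affine root spaces. Solving degree by degree, we see that multiplication gives isomorphisms $K^-\times S\cong G_1$ and $K^+\times K^-\cong K$.

Since $S$ fixes $t^\nu$, the first isomorphism gives $\Gr_\mu\cong G_1/S\cong K^-$, which proves (1). Since $K^+\subset G[t]$, the second identifies $K^+\times\slice$ with a non-empty open subset of $\overline{\Gr^\la}$. As $\dim K^+=2\langle\mu,\rho\rangle$, this proves (2).

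For (3), note that $\fg$ is spanned by nilpotent elements $x$. Hence any element of $G_1$ agrees, modulo any given power of $t^{-1}$, with a finite product $g$ of elements $\exp(t^{-n}x)\in G[t^{-1}]$. Each such $gt^\nu$ lies in a slice, and a function on $G_1$ involves only finitely many coefficients.
\end{proof}

\subsection{Description of the Poisson structure}
For $\varphi$ regular near $1\in G$, define $\fg$-valued gradients $L_\varphi$ and $R_\varphi$ by
\[
d\varphi=-(L_\varphi,\ dg\,g^{-1})=-(R_\varphi,\ g^{-1}dg).
\]
The Manin triple $(\fg[t],t^{-1}\fg[[t^{-1}]],\fg((t^{-1})))$ has $r$-matrix $\Omega/(u-v)$, where $\Omega$ is the Casimir tensor. The Poisson bivector of the loop group is the difference of its right and left translates. On the Poisson subgroup $G_1$ this says that
\begin{equation}\label{eq:bracket}
(u-v)\{\varphi(u),\psi(v)\}=\big(L_\varphi(u),L_\psi(v)\big)-\big(R_\varphi(u),R_\psi(v)\big).
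\end{equation}
The bracket has degree $-1$, and it induces the usual Lie bracket on the cotangent space $\fg[t]$. Indeed, put $\xi=L_\varphi(1)$ and $\eta=L_\psi(1)$. The differential of $\varphi^{(r+1)}$ at $1$ is $\xi t^r$, and to first order in $y=\log g$ the right side of \eqref{eq:bracket} is $([\xi,\eta],y(u)-y(v))$.

The bivector of $\Gr$ is the image of the $r$-matrix under the action. Write the $r$-matrix as a sum of terms in $t^{-n-1}\fg_{-\al}\otimes t^n\fg_\al$, where $\al$ is a root or $0$. In each term one factor stabilizes $t^{w_0\mu}$: the second if $n\ge\langle w_0\mu,\al\rangle$, and the first otherwise. So the map $g\mapsto gt^{w_0\mu}$ kills the left translate and is Poisson. Thus $\cO(\Gr_\mu)$ is a Poisson subalgebra of $\cO(G_1)$.

Now let $\psi$ run through the matrix entries of a representation. The right side of \eqref{eq:bracket} becomes $g(v)R_\varphi(u)-L_\varphi(u)g(v)$. Comparing powers of $u$ gives
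\begin{equation}\label{eq:flow}
\{\varphi^{(r+1)},g(t)\}=g(t)\,\big[t^rR_\varphi(t)\big]_+-\big[t^rL_\varphi(t)\big]_+\,g(t),
\end{equation}
where $[\ \cdot\ ]_+$ is the part polynomial in $t$.

\subsection{Gauss coordinates}
Write a point of the big cell $N_-TN$ as $g=n_-g_0n_+$, and put
\[
E_i=-(e_i,\log n_-),\qquad H_i=\al_i(g_0)^{-1},\qquad F_i=-(f_i,\log n_+).
\]
These are the functions which \cite{KWWY} expresses as ratios of generalized minors. We also put $A_i=\omega_i(g_0)$. The series $A_i(u)$ makes sense because $G_1$ is unchanged by passing to the simply connected cover. We have
\begin{equation}\label{eq:AH}
H_i(u)=\prod_jA_j(u)^{-a_{ji}}.
\end{equation}
As the Cartan matrix is invertible, this determines the $A_j^{(r)}$ recursively.

Right multiplication by an element of $S$ changes only $n_+$, and it adds to $F_i(t)$ a polynomial in $t^{-1}$ of degree at most $\mu_i$. Hence $\cO(\Gr_\mu)$ contains all $A_i^{(r)}$, and also
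\begin{equation}\label{eq:gens}
E_i^{(r)},\ H_i^{(r)}\quad(r\ge1),\qquad F_i^{(r)}\quad(r>\mu_i).
\end{equation}

\begin{lemma}\label{le:gradients}
The gradients of the Gauss coordinates satisfy
\begin{align*}
L_{E_i}&\in e_i+E_ih_i+\fn_-, & R_{E_i}&\in H_ie_i+[\fn,\fn],\\
L_{H_i}&\in H_i\Big(h_i-\sum_jb_{ij}E_jf_j\Big)+[\fn_-,\fn_-], & R_{H_i}&\in H_i\Big(h_i-\sum_jb_{ij}F_je_j\Big)+[\fn,\fn],\\
L_{F_i}&\in H_if_i+[\fn_-,\fn_-], & R_{F_i}&\in f_i+F_ih_i+\fn.
\end{align*}
\end{lemma}

\begin{proof}
Put $y=n_-^{-1}dn_-$, $\eta=g_0^{-1}dg_0$ and $x=dn_+\,n_+^{-1}$. Then $dE_i=-(e_i,y)$, $dH_i=-H_i(h_i,\eta)$ and $dF_i=-(f_i,x)$, while
\[
dg\,g^{-1}=\Ad_{n_-}(y+\eta+\Ad_{g_0}x),\qquad g^{-1}dg=\Ad_{n_+}^{-1}(\Ad_{g_0}^{-1}y+\eta+x).
\]
So $L_{E_i},L_{H_i},L_{F_i}$ are the images of $e_i,\ H_ih_i,\ H_if_i$ under $\Ad_{n_-}$. Likewise $R_{E_i},R_{H_i},R_{F_i}$ are the images of $H_ie_i,\ H_ih_i,\ f_i$ under $\Ad_{n_+}^{-1}$. Now expand, using $\log n_-\in-\sum E_jf_j+[\fn_-,\fn_-]$ and $\log n_+\in-\sum F_je_j+[\fn,\fn]$.
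\end{proof}

\subsection{Poisson ideals supported on a slice}

\begin{proposition}\label{pr:support}
Let $J\subset\cO(\Gr_\mu)$ be a Poisson ideal containing $A_i^{(s)}$ for all $i$ and all $s>m_i$. Then the zero set of $J$ lies in $\slice$.
\end{proposition}

\begin{proof}
Let $\cR=\cO(G_1)/J\cO(G_1)$. Bracketing with an element of $\cO(\Gr_\mu)$ defines a derivation of $\cR$. Fix an irreducible representation $V$ of $G$, with highest weight $\tau$ and highest weight vector $v_\tau$. We claim that the matrix
\[
x=t^{\langle\la^*,\tau\rangle}\,g(t)\,t^{-\mu^*}\in\operatorname{End}(V)\otimes\cR((t^{-1}))
\]
is polynomial in $t$.

The $v_\tau$-component of $xv_\tau$ is $\prod_i(t^{m_i}A_i(t))^{\langle\al_i^\vee,\tau\rangle}$, which is polynomial by hypothesis. By \eqref{eq:flow} and Lemma \ref{le:gradients}, $\{E_i^{(1)},xv_\tau\}=-e_ixv_\tau$. So the linear forms on $V$ which take a polynomial value on $xv_\tau$ form an $\fn$-submodule of $V^*$. It contains the lowest weight vector, and hence $xv_\tau$ is polynomial.

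Next, $[t^{\mu_i}R_{F_i}(t)]_+$ lies in $t^{\mu_i}f_i+\fb\otimes\cR[t]$. Conjugation by $t^{\mu^*}$ sends $t^{\mu_i}f_i$ to $f_i$, and it maps $\fb[t]$ into itself because $\mu^*$ is dominant. So \eqref{eq:flow} gives
\[
xf_i=\{F_i^{(\mu_i+1)},x\}-xb+cx\qquad\text{for some } b\in\fb\otimes\cR[t],\ c\in\fg\otimes\cR[t].
\]
Suppose that $xv$ is polynomial whenever $v$ has weight $\tau-\gamma$ with $\gamma$ of height at most $n$. The span of these $v$ is $\fb$-stable, so the displayed identity shows that each $xf_iv$ is polynomial. The claim follows by induction on $n$.

Let $gt^{w_0\mu}$ be a zero of $J$, with $g\in G_1$. By the claim, $gt^{w_0\mu}\in G[t,t^{-1}]$, so it lies in $G[t]t^\kappa G[t]$ for some dominant $\kappa\ge\mu$. As in \cite{FM}, the order of its pole on $V$ is then $\langle\kappa^*,\tau\rangle$. Hence $\langle\la^*-\kappa^*,\tau\rangle\ge0$ for all dominant $\tau$. Since $\la-\kappa$ is in the coroot lattice, $\kappa\le\la$.
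\end{proof}

\section{Yangians}

\subsection{Shifted Yangians}
Take the symbols \eqref{eq:gens} as generators, and put $H_i^{(0)}=1$ and $x\circ y=\frac12(xy+yx)$. \textbf{Drinfeld's relations} are
\begin{align}
\{H_i^{(r)},H_j^{(s)}\}&=0,\label{HH}\\
\{E_i^{(r)},F_j^{(s)}\}&=\delta_{ij}H_i^{(r+s-1)},\label{EF}\\
\{H_i^{(r+1)},E_j^{(s)}\}-\{H_i^{(r)},E_j^{(s+1)}\}&=b_{ij}\,H_i^{(r)}\circ E_j^{(s)}\qquad(r\ge0),\label{HE}\\
\{E_i^{(r+1)},E_j^{(s)}\}-\{E_i^{(r)},E_j^{(s+1)}\}&=b_{ij}\,E_i^{(r)}\circ E_j^{(s)},\label{EE}\\
\operatorname{sym}\{E_i^{(r_1)},\cdots\{E_i^{(r_n)},E_j^{(s)}\}\cdots\}&=0\qquad(i\ne j,\ n=1-a_{ij}),\label{Serre}
\end{align}
together with \eqref{HE}--\eqref{Serre} for $F$ in place of $E$ and $-b_{ij}$ in place of $b_{ij}$. Here $\operatorname{sym}$ is the sum over permutations of $r_1,\dots,r_n$.

\begin{definition}
Let $P_\mu$ be the commutative Poisson algebra with these generators and relations. Let $\mathbb Y_\mu$ be the associative $\C[\hbar^{\pm1}]$-algebra with the same generators and relations, where now $\{x,y\}=\hbar^{-1}[x,y]$. The \textbf{shifted Yangian} $Y_\mu$ is the smallest $\C[\hbar]$-subalgebra of $\mathbb Y_\mu$ which contains the generators and is closed under $\{\ ,\ \}$. The \textbf{Yangian} is $Y=Y_0$.
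\end{definition}

Theorem \ref{th:shifted} and Proposition \ref{pr:hopf} will show that these are the algebras of \cite{KWWY}.

The algebra $Y_\mu$ has no $\hbar$-torsion and is commutative modulo $\hbar$. By the Leibniz rule it is spanned over $\C[\hbar]$ by products of iterated brackets of generators. So there is a surjection of Poisson algebras
\begin{equation}\label{eq:surj}
P_\mu\twoheadrightarrow Y_\mu/\hbar Y_\mu .
\end{equation}
We grade $P_\mu$ and $Y_\mu$ by giving each generator its superscript as degree, with $\deg\hbar=1$. Iterated brackets of generators have positive degree, so the graded Nakayama lemma applies to both algebras.

Put $E_{\al_i}=E_i$ and $F_{\al_i}=F_i$. For each other positive root $\al$, choose $i$ such that $\hat\al=\al-\al_i$ is a root, and put
\[
E_\al^{(s)}=\{E_{\hat\al}^{(s)},E_i^{(1)}\}\quad(s\ge1),\qquad
F_\al^{(s)}=\{F_{\hat\al}^{(s-\mu_i)},F_i^{(\mu_i+1)}\}\quad(s>\langle\mu^*,\al\rangle).
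\]
We call these elements, together with the generators, the \textbf{PBW variables}. The same brackets of the elements $e_it^{r-1}$, $h_it^{r-1}$, $f_it^{r-1}$ form a basis of $\fg_\mu$.

\subsection{Two lemmas on Lie algebras}
The first lemma reduces \eqref{Serre} to its lowest case.

\begin{lemma}\label{le:serre}
Let $y,x^{(1)},x^{(2)},\dots$ be elements of a complex Lie algebra. Suppose that for each $p\ge1$ some derivation kills $y$ and sends every $x^{(r)}$ to $x^{(r+p)}$. If $(\ad x^{(1)})^ny=0$, then $\operatorname{sym}\ \ad x^{(r_1)}\cdots\ad x^{(r_n)}\,y=0$ for all $r_1,\dots,r_n$.
\end{lemma}

\begin{proof}
Define a linear map on $\C[w_1,\dots,w_n]$ by $\prod w_k^{r_k-1}\mapsto\ad x^{(r_1)}\cdots\ad x^{(r_n)}\,y$. Its kernel contains $1$. Applying the derivations shows that the kernel is stable under multiplication by each power sum $\sum w_k^p$. So it contains all symmetric polynomials.
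\end{proof}

The second lemma says that the linear parts of Drinfeld's relations present $\fg_\mu$.

\begin{lemma}\label{le:lie}
The Lie algebra $\fg_\mu$ is presented by the generators $e_{i,r}=e_it^r$, $h_{i,r}=h_it^r$ $(r\ge0)$ and $f_{i,r}=f_it^r$ $(r\ge\mu_i)$, with the relations
\begin{gather*}
[h_{i,r},h_{j,s}]=0,\qquad [e_{i,r},f_{j,s}]=\delta_{ij}h_{i,r+s},\\
[h_{i,r},e_{j,s}]=b_{ij}e_{j,r+s},\qquad [h_{i,r},f_{j,s}]=-b_{ij}f_{j,r+s},
\end{gather*}
and, both for $x_{i,r}=e_{i,r}$ and for $x_{i,r}=f_{i,r+\mu_i}$,
\begin{equation}\label{eq:nt}
[x_{i,r+1},x_{j,s}]=[x_{i,r},x_{j,s+1}],\qquad (\ad x_{i,0})^{1-a_{ij}}x_{j,s}=0\quad(i\ne j\text{ in the latter}).
\end{equation}
\end{lemma}

\begin{proof}
The first four relations show that the Lie algebra so presented is the sum of the subalgebra generated by the $f$'s, the span of the $h$'s, and the subalgebra generated by the $e$'s. Both nilpotent summands of $\fg_\mu$ are isomorphic to $\fn[t]$. So it suffices to prove that the Lie algebra $\fN$ presented by \eqref{eq:nt} maps isomorphically onto $\fn[t]$. Give $x_{i,r}$ weight $\al_i$ and degree $r$. We must show that $\dim\fN_{\gamma,r}\le\dim\fn_\gamma$ for each weight $\gamma$ and degree $r$.

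The bracket $[x_{i,r},x_{j,s}]$ depends only on $i$, $j$ and $r+s$. Hence $[x_{i,r},x_{i,s}]=0$, which settles the case where $\gamma$ is a multiple of a simple root. It also follows that
\[
\ad x_{i,r_1}\cdots\ad x_{i,r_n}\,x_{j,s}=(\ad x_{i,0})^nx_{j,s+r_1+\dots+r_n}.
\]
So the rule $[h_{k,p},x_{j,s}]=b_{kj}x_{j,s+p}$ respects \eqref{eq:nt} and defines a semidirect product $\fh[t]\ltimes\fN$.

Fix $k\in I$. There is a derivation $\partial\colon\fN\to\fh[t]\ltimes\fN$ with $\partial x_{j,s}=-\delta_{jk}h_{k,s}$. Indeed, $\partial$ takes equal values on the two sides of the first relation in \eqref{eq:nt}. With $n=1-a_{ij}$, its value on the second is
\[
-\delta_{ik}\,nd_i(a_{ij}+n-1)(\ad x_{i,0})^{n-1}x_{j,s}+\delta_{jk}\,b_{ij}(\ad x_{i,0})^{n-1}x_{i,s},
\]
and both terms vanish.

The operators $\ad x_{k,0}$, $\ad h_{k,0}$ and $\partial$ give a degree-preserving action of $\mathfrak{sl}_2$ on $\bigoplus_{\gamma\notin\Z\al_k}\fN_\gamma$. Here $\ad x_{k,0}$ is locally nilpotent because it is so on the generators, and $\partial$ is locally nilpotent because it lowers weights. Thus $\dim\fN_{\gamma,r}=\dim\fN_{s_k\gamma,r}$ for $\gamma\notin\Z\al_k$. The same symmetry holds in $\fn$. For any weight $\gamma$ of $\fN$ we can choose $k$ with $(\gamma,\al_k)>0$, and induction on the height of $\gamma$ finishes the proof.
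\end{proof}

\subsection{A presentation of the functions on \texorpdfstring{$\Gr_\mu$}{Gr}}

\begin{theorem}\label{th:presentation}
Sending each generator to the function of the same name gives an isomorphism of graded Poisson algebras $P_\mu\cong\cO(\Gr_\mu)$. This algebra is the polynomial ring on the PBW variables.
\end{theorem}

\begin{proof}
We check the relations in $\cO(G_1)$, for all superscripts. Inserting Lemma \ref{le:gradients} into \eqref{eq:bracket} gives $\{H_i(u),H_j(v)\}=0$ and
\begin{align*}
(u-v)\{E_i(u),F_j(v)\}&=\delta_{ij}\big(H_i(v)-H_i(u)\big),\\
(u-v)\{H_i(u),E_j(v)\}&=b_{ij}H_i(u)\big(E_j(v)-E_j(u)\big),\\
(u-v)\{E_i(u),E_j(v)\}&=b_{ij}E_i(u)E_j(v)+(L_{E_i}(u),e_j)+(e_i,L_{E_j}(v)).
\end{align*}
The first line is \eqref{EF}. The coefficients of $u^{-r}v^{-s}$ in the other two are \eqref{HE} and \eqref{EE}, since terms involving only one variable do not contribute. For $F$ in place of $E$, the roles of $L$ and $R$ are exchanged, which changes the sign.

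For \eqref{Serre}, the elements $E_i^{(1)},H_i^{(1)},F_i^{(1)}$ span a copy of $\mathfrak{sl}_2$, which acts on the finite-dimensional graded pieces of $\cO(G_1)$. For $j\ne i$, the element $E_j^{(s)}$ is a lowest weight vector of weight $a_{ij}$. This gives \eqref{Serre} when all $r_k=1$. The second line above gives $\{(\log H_k)^{(p+1)},E_j^{(s)}\}=b_{kj}E_j^{(s+p)}$ for all $k,j$. As $(b_{kj})$ is invertible, linear combinations of these derivations satisfy the hypothesis of Lemma \ref{le:serre}, and \eqref{Serre} follows. The same argument applies to $F$.

We now have a graded Poisson map $P_\mu\to\cO(\Gr_\mu)$. Let $\fm\subset P_\mu$ be the ideal of elements of positive degree. The Lie algebra $\fm/\fm^2$ is generated by the classes of the generators. With superscripts lowered by one, these satisfy the relations of Lemma \ref{le:lie}. Hence the PBW variables span $\fm/\fm^2$, and so they generate $P_\mu$ as a commutative algebra. Their images in $\cO(\Gr_\mu)$ are homogeneous, and their differentials at $t^{w_0\mu}$ form a basis of $\fg_\mu$. By Proposition \ref{pr:geometry}(1), these images are free polynomial generators of $\cO(\Gr_\mu)$. So the map is bijective.
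\end{proof}

\section{Quantization of slices}

\subsection{The GKLO representation}
Choose disjoint sets $\Lambda_i$ with $|\Lambda_i|=m_i$, and take variables $z_k$ for $k\in\bigsqcup_i\Lambda_i$. Let $\widehat D$ be the skew Laurent ring over the field $\C(\hbar,z)$ on commuting operators $\beta_k$, where
\[
\beta_kz_l=(z_l+\delta_{kl}d_i\hbar)\beta_k\qquad(k\in\Lambda_i).
\]
Let $D\subset\widehat D$ be the subring of elements with coefficients in $\C[\hbar,z][(z_k-z_l+nd_i\hbar)^{-1}]$, where $k\ne l$ lie in a common $\Lambda_i$ and $n\in\Z$. Then
\[
D/\hbar D=\C[z_k,(z_k-z_l)^{-1},\beta_k^{\pm1}]
\]
is a commutative domain. In particular, $D$ is closed under $\hbar^{-1}[\ ,\ ]$.

Put $c_{ij}=\hbar b_{ij}/2$ and
\[
\gamma_{ij}(w)=\frac{w-c_{ij}}{w+c_{ij}},\qquad Q_{ij}(w)=\prod_{p=1}^{-a_{ji}}(w-c_{ij}-pd_j\hbar)\quad(i\ne j).
\]
We will use the identities
\begin{equation}\label{eq:telescope}
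Q_{ij}(w+d_j\hbar)=\gamma_{ij}(w)Q_{ij}(w),\qquad\gamma_{ij}(w)\gamma_{ji}(-w)=1,
\end{equation}
the first of which holds because the quotient of the two products telescopes.

Orient the Dynkin diagram. Choose monic polynomials $C_i(u)\in\C[\hbar][u]$ of degree $\la_i$ with $C_i(u)\equiv u^{\la_i}\pmod\hbar$. For $k\in\Lambda_i$ define
\begin{gather*}
Z_i(u)=\prod_{l\in\Lambda_i}(u-z_l),\qquad Z_{i,k}(u)=\frac{Z_i(u)}{u-z_k},\\
M_i(u)=\prod_{j\to i}\prod_{l\in\Lambda_j}Q_{ij}(u-z_l),\qquad
M_i'(u)=C_i(u)\prod_{j\leftarrow i}\prod_{l\in\Lambda_j}Q_{ij}(u-z_l),\\
X_k=d_i^{-1/2}\,\frac{M_i(z_k)}{Z_{i,k}(z_k)}\,\beta_k^{-1},\qquad
X_k'=-d_i^{-1/2}\,\frac{M'_i(z_k+d_i\hbar)}{Z_{i,k}(z_k)}\,\beta_k,\\
\Phi_i(u)=\frac{M_i(u)M_i'(u)}{Z_i(u)Z_i(u-d_i\hbar)}.
\end{gather*}
The expansion of $\Phi_i(u)$ at $u=\infty$ has leading term $u^{\mu_i}$.

\begin{proposition}[\cite{GKLO,KWWY}]\label{pr:gklo}
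There is a homomorphism of $\C[\hbar]$-algebras $\Psi\colon Y_\mu\to D$ with
\[
E_i^{(r)}\mapsto\sum_{k\in\Lambda_i}z_k^{r-1}X_k,\qquad
F_i^{(\mu_i+r)}\mapsto\sum_{k\in\Lambda_i}X_k'z_k^{r-1},\qquad
H_i(u)\mapsto u^{-\mu_i}\Phi_i(u).
\]
\end{proposition}

\begin{proof}
Since $D$ is closed under brackets, it suffices to check Drinfeld's relations in $\widehat D$. We denote the proposed images by the names of the generators. Unless stated otherwise, $k\in\Lambda_i$, $l\in\Lambda_j$ and $w=z_k-z_l$. Relation \eqref{HH} is clear.

\emph{Exchange relations.} Call a family of elements $X_k\in\C(\hbar,z)^\times\beta_k^{-1}$ admissible if
\begin{equation}\label{eq:exchange}
X_lX_k=\gamma_{ij}(z_k-z_l)\,X_kX_l\qquad(k\ne l).
\end{equation}
Let $\sigma$ be the anti-automorphism of $\widehat D$ which fixes $\C(\hbar,z)$ and inverts each $\beta_k$. Both our family $X_k$ and the family
\[
\sigma(X_k')=-d_i^{-1/2}\,\frac{M_i'(z_k)}{Z_{i,k}(z_k-d_i\hbar)}\,\beta_k^{-1}
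\]
are admissible. To see this, note that only the factors involving both $z_k$ and $z_l$ matter. For $i\ne j$ the assertion is \eqref{eq:telescope}. For $i=j$, in either family, the two denominators contribute $\frac{w}{w+c_{ii}}$ and $\frac{w-c_{ii}}{w}$.

We will prove \eqref{HE}--\eqref{Serre} for $E_i^{(r)}=\sum z_k^{r-1}X_k$, where $X_k$ is any admissible family. The relations for $F$ then follow by applying $\sigma$, which changes the sign of commutators.

\emph{Relations \eqref{HE} and \eqref{EE}.} We have $X_l\Phi_i(u)=\gamma_{ij}(u-z_l)\Phi_i(u)X_l$. This follows from \eqref{eq:telescope} if $j\ne i$, and from the form of the denominator if $j=i$. Multiplying on the left by $z_l^{s-1}(u-z_l+c_{ij})$ and summing over $l$ gives \eqref{HE}.

Relation \eqref{EE} says that $T_{ij}^{rs}+T_{ji}^{sr}=0$, where
\[
T_{ij}^{rs}=E_i^{(r+1)}E_j^{(s)}-E_i^{(r)}E_j^{(s+1)}-c_{ij}E_i^{(r)}E_j^{(s)}
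=\sum_{k\ne l}z_k^{r-1}z_l^{s-1}(z_k-z_l-c_{ij})X_kX_l .
\]
The terms with $k=l$ have dropped out because $[z_k,X_k]=c_{ii}X_k$. So \eqref{EE} follows from \eqref{eq:exchange}.

\emph{Relation \eqref{Serre}.} If $X_k$ and $\xi_kX_k$ are both admissible, with $\xi_k\in\C(\hbar,z)^\times$, then the elements $\xi_k\beta_k^{-1}$ commute. So the automorphism $\beta_k^{-1}\mapsto\xi_k\beta_k^{-1}$, fixing $\C(\hbar,z)$, carries one family to the other. Given $i\ne j$, we may therefore use the explicit family $X_k$ for an orientation with no arrow $j\to i$. For $l\in\Lambda_j$ we then have
\[
X_l=Z_i(u_1)\cdots Z_i(u_{-a_{ij}})\,W,\qquad u_p=z_l-c_{ij}-pd_i\hbar,
\]
where $W$ and the $u_p$ commute with $X_k$ for all $k\in\Lambda_i$.

For a central variable $u$ we have $[E_i^{(1)},Z_i(u)]=c_{ii}\sum_kZ_{i,k}(u)X_k$. In the commutator of $E_i^{(1)}$ with this sum, the diagonal terms vanish. A pair $k\ne k'$ in $\Lambda_i$ contributes a left multiple of
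\[
[X_{k'},(u-z_{k'})X_k]+[X_k,(u-z_k)X_{k'}]
=(z_k-z_{k'}+c_{ii})X_{k'}X_k-(z_k-z_{k'}-c_{ii})X_kX_{k'},
\]
which is zero by \eqref{eq:exchange}. Thus $(\ad E_i^{(1)})^2Z_i(u)=0$, and the Leibniz rule gives $(\ad E_i^{(1)})^{1-a_{ij}}E_j^{(s)}=0$. Now apply Lemma \ref{le:serre}. The required derivations are $\ad\sum_{k\in\Lambda_i}q(z_k)$, where $q$ is a polynomial over $\C(\hbar)$ with $q(x)-q(x-d_i\hbar)=x^p$.

\emph{Relation \eqref{EF}.} We first check that $X_k$ commutes with $X_l'$ when $k\ne l$. If $i=j$, the factor involving both variables is $1/(w(c_{ii}-w))$ in either order. If $j\to i$, the ratio of the two products is $\gamma_{ij}(w-d_j\hbar)\gamma_{ji}(d_j\hbar-w)=1$, by \eqref{eq:telescope}. In the remaining cases no factor involves both variables.

For $k=l$, the definitions give
\[
X_kX_k'=\hbar\operatorname*{Res}_{u=z_k}\Phi_i(u),\qquad
-X_k'X_k=\hbar\operatorname*{Res}_{u=z_k+d_i\hbar}\Phi_i(u).
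\]
Hence $\hbar^{-1}[E_i^{(r)},F_j^{(\mu_j+s)}]$ is $\delta_{ij}$ times the sum of the residues of $u^{r+s-2}\Phi_i(u)$ at its finite poles. This sum is the coefficient of $u^{-1}$ at infinity, namely $H_i^{(r+\mu_i+s-1)}$.
\end{proof}

\begin{definition}
The algebra $Y^\la_\mu$ is the image of $\Psi$. It is torsion-free over $\C[\hbar]$, and hence flat.
\end{definition}

\begin{remark}\label{rem:parameters}
Our $H_i(u)$ is the series written $r_i(u)H_i(u)$ in \cite[\S4]{KWWY}, so $Y_\mu^\la$ is the algebra $Y^\la_\mu(\mathbf c)$ of that paper. We read its arbitrary complex parameters in the homogeneous normalization $C_i(u)=u^{\la_i}+\sum_rc_i^{(r)}\hbar^ru^{\la_i-r}$. Some such convention is needed for Theorem \ref{th:main}(3) to hold. For $G=SL_2$, $\la=\al^\vee$ and $\mu=0$, the choice $C(u)=u^2-1$ would give a smooth quadric as classical limit, whereas the slice is a cone.
\end{remark}

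\subsection{Quantization of the slices \texorpdfstring{$\slice$}{Gr}}
Theorem \ref{th:presentation}, the map \eqref{eq:surj} and Proposition \ref{pr:gklo} give Poisson homomorphisms
\begin{equation}\label{eq:chain}
\cO(\Gr_\mu)\twoheadrightarrow Y_\mu/\hbar Y_\mu\twoheadrightarrow Y_\mu^\la/\hbar Y^\la_\mu\longrightarrow D/\hbar D .
\end{equation}
Let $J$ be the kernel of $\cO(\Gr_\mu)\to Y_\mu^\la/\hbar Y^\la_\mu$, and let $\mathcal I$ be the ideal of $\slice$. The following is part (3) of Theorem \ref{th:main}.

\begin{theorem}\label{th:slices}
We have $\sqrt J=\mathcal I$. Thus there is a Poisson surjection $Y_\mu^\la/\hbar Y^\la_\mu\to\cO(\slice)$ whose kernel is the nilradical.
\end{theorem}

\begin{proof}
Write $\zeta_j(u)=u^{-m_j}Z_j(u)=\sum_s\zeta_j^{(s)}u^{-s}$. Expanding $\Phi_i$ gives
\[
\Psi(H_i^{(r)})=-\sum_ja_{ji}\zeta_j^{(r)}+\big(\text{a polynomial over $\C[\hbar]$ in the $\zeta_j^{(s)}$ with $s<r$}\big).
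\]
By induction on $r$, every $\zeta_j^{(r)}$ lies in $Y^\la_\mu$. So we may reduce these identities modulo $\hbar Y^\la_\mu$, where they become $H_i(u)=\prod_j\zeta_j(u)^{-a_{ji}}$. By \eqref{eq:AH}, the image of $A_j(u)$ in $Y_\mu^\la/\hbar Y^\la_\mu$ is $\zeta_j(u)$. Hence $A_j^{(s)}\in J$ for $s>m_j$. Proposition \ref{pr:support} and the Nullstellensatz, which holds for countably generated $\C$-algebras, now give $\mathcal I\subset\sqrt J$.

Let $\mathfrak p$ be the kernel of the whole composite \eqref{eq:chain}. It is a prime Poisson ideal containing $J$, so
\[
\mathcal I\subset\sqrt J\subset\mathfrak p .
\]
The subring $\cO(\Gr_\mu)/\mathfrak p$ of $D/\hbar D$ contains the coefficients of each $Z_i(u)$, so every $z_k$ is algebraic over it. It also contains $\sum_{k\in\Lambda_i}z_k^{r-1}X_k$ for $1\le r\le m_i$. Inverting a Vandermonde matrix shows that every $X_k$, and hence every $\beta_k$, is algebraic over it too. So its transcendence degree is $2\sum m_i$.

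By Proposition \ref{pr:geometry}(2), $\cO(\Gr_\mu)/\mathcal I$ is a finitely generated domain of the same transcendence degree. Therefore $\mathcal I=\mathfrak p$.
\end{proof}

\subsection{Quantization of \texorpdfstring{$\Gr_\mu$ and $G_1$}{Gr and G1}}

\begin{theorem}\label{th:shifted}
The map $\cO(\Gr_\mu)\to Y_\mu/\hbar Y_\mu$ is an isomorphism of graded Poisson algebras. The ordered monomials in the PBW variables form a $\C[\hbar]$-basis of $Y_\mu$, and the natural map $Y_\mu\to Y$ is injective.
\end{theorem}

\begin{proof}
The map is surjective. By Theorem \ref{th:slices}, its kernel vanishes on $\slice$ for every $\la\ge\mu$. So the kernel is zero, by Proposition \ref{pr:geometry}(3).

By Theorem \ref{th:presentation}, the ordered monomials give a basis modulo $\hbar$. They span $Y_\mu$ by the graded Nakayama lemma. Their images in $Y/\hbar Y=\cO(G_1)$ are linearly independent, and $Y$ has no $\hbar$-torsion. So their images in $Y$ are linearly independent over $\C[\hbar]$.
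\end{proof}

In particular, $Y_\mu$ is the subalgebra of $Y$ generated by its PBW variables, which is how \cite{KWWY} defines it. This proves part (2) of Theorem \ref{th:main}. Since $\Gr_0\cong G_1$, it also proves part (1), apart from the Hopf structures.

\subsection{The Drinfeld Yangian and the coproduct}\label{sec:hopf}
The \textbf{Drinfeld Yangian} $U$ is the $\C[\hbar]$-algebra with generators $e_i^{(r)},h_i^{(r)},f_i^{(r)}$ of degree $r\ge0$. Its relations are Drinfeld's relations for $\mu=0$, after substituting $E_i^{(r+1)}=\hbar e_i^{(r)}$, and likewise for $H$ and $F$, and cancelling common powers of $\hbar$. Thus $U[\hbar^{-1}]=\mathbb Y_0$, and $U/\hbar U=U(\fg[t])$ by Lemma \ref{le:lie}.

Each PBW variable of $Y$ has the form $\hbar x$, where $x$ is an iterated commutator of generators of $U$. The ordered monomials $x^M$ span $U$ by the graded Nakayama lemma, and they are linearly independent in $\mathbb Y_0$ by Theorem \ref{th:shifted}. This recovers the PBW theorem for $U$. It also shows that $Y\subset U$ is the $\C$-span of the $\hbar^kx^M$ with $k\ge|M|$, where $|M|$ is the number of factors.

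By Drinfeld's theorem (\cite{Dr,Dr2}; see also \cite[\S12.1]{CP} and \cite{GNW}), $U$ is a Hopf algebra with the following properties. The counit $\epsilon$ kills the generators. The copy of $\fg$ generated by the $e_i^{(0)},f_i^{(0)}$ is primitive. Finally,
\begin{equation}\label{eq:coproduct}
\Delta(h_i^{(1)})=h_i^{(1)}\otimes1+1\otimes h_i^{(1)}+\hbar\Big(h_i\otimes h_i-\sum_{\al>0}(\al,\al_i)f_\al\otimes e_\al\Big),
\end{equation}
where $e_\al,f_\al\in\fg$ are root vectors with $(e_\al,f_\al)=1$.

Let $\delta^n\colon U\to U^{\otimes n}$ be the iterated coproduct followed by $(\mathrm{id}-\epsilon)^{\otimes n}$. In \cite{KWWY} the Yangian is defined as
\[
U'=\{a\in U:\ \delta^n(a)\in\hbar^nU^{\otimes n}\text{ for all }n\}.
\]
We compare this with $Y$ by the usual leading term argument \cite{Ga,FT}.

\begin{proposition}\label{pr:hopf}
We have $Y=U'$, and the isomorphism $\cO(G_1)\cong Y/\hbar Y$ is one of Hopf algebras.
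\end{proposition}

\begin{proof}
By \eqref{EF}, \eqref{HE} and its version for $F$, the algebra $Y$ is generated under products and brackets by $\hbar\fg$ and the $H_i^{(2)}$. The coproducts of these elements lie in $Y\otimes Y$, which is closed under brackets. Hence $\Delta(Y)\subset Y\otimes Y$. Since $(\mathrm{id}-\epsilon)Y\subset\hbar U$, we get $Y\subset U'$.

If this inclusion were strict, $U'$ would contain a non-zero combination $a$ of the $\hbar^kx^M$ with $k<|M|$. Write $a=\hbar^kb$ with $b\notin\hbar U$. The class $\bar b\in U(\fg[t])$ has PBW degree $n>k$. Then $\delta^n(\bar b)$ is the symmetrization of the leading term of $\bar b$, so it is non-zero. This contradicts $\delta^n(a)\in\hbar^nU^{\otimes n}$.

Both coproducts on $\cO(G_1)$ are Poisson maps, so we need only compare them in degree one and on the $H_i^{(2)}$. Elements of degree one are primitive for both. Let $g,g'\in G_1$, and let $x$ and $y$ be the coefficients of $t^{-1}$ in $\log n_+$ and $\log n'_-$. Modulo $t^{-3}$ we have $n_+n_-'=n_-'\exp(t^{-2}[x,y])\,n_+$, and therefore
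\[
H_i(gg')\equiv H_i(g)H_i(g')\Big(1-t^{-2}\sum_{\al>0}(\al,\al_i)(f_\al,x)(e_\al,y)\Big).
\]
The function $\hbar f_\al$ takes the value $-(f_\al,x)$ at $g$, and $\hbar e_\al$ takes the value $-(e_\al,y)$ at $g'$. So the coefficient of $t^{-2}$ agrees with $\hbar$ times \eqref{eq:coproduct}. The counit and antipode are determined by the coproduct, so they agree too.
\end{proof}

This completes the proof of Theorem \ref{th:main}.

\end{document}
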